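\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\chr}{\mathsf{c}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lev}{\mathrm{ev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\lcoev}{\mathrm{coev}}
\newcommand{\rcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\ldual}[1]{{}^{\vee}\!#1}
\newcommand{\rdual}[1]{#1^{\vee}}
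\newcommand{\lldual}[1]{{}^{\vee\vee}\!#1}
\newcommand{\rrdual}[1]{#1^{\vee\vee}}

\begin{document}

\title{An existence criterion for chromatic maps in rigid categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino, Geer, Patureau-Mirand, and Virelizier proved that finite tensor categories over an algebraically closed field have chromatic maps. We give a necessary and sufficient condition for the existence of such maps on an ideal with a generator in a rigid category, which need not be abelian and may be linear over any commutative ring. It follows that the existence of a chromatic map is redundant among the axioms of a chromatic category exactly when the ground field is perfect. We also construct chromatic maps, by a closed formula, in all tensor categories with enough projectives over an algebraically closed field, whether finite or not.
\end{abstract}

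\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chromatic maps replace the Kirby color in several non semisimple constructions of quantum topology. They were introduced in \cite{CGPT} to define invariants of 3-manifolds, and they are part of the input of the skein TQFTs of \cite{CGPV2,CGHP1}, of the HQFTs of \cite{CGHP2}, and of the open-closed theory of \cite{RW}. Most of these constructions allow non abelian categories and take the existence of a chromatic map as a hypothesis. Costantino, Geer, Patureau-Mirand, and Virelizier established this existence for finite tensor categories over an algebraically closed field (\cite[Theorem 2.2]{CGPV1}, see also \cite[Theorem 4.2]{CGPV2}), by means of the integrals of the central Hopf monad. For graded categories which are finite in each degree, the problem was later reduced to the neutral component \cite[Proposition 5.9]{CGHP2}. Non abelian categories and categories over rings are proposed in \cite{CGHP1} as possible sources of further examples.

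In this paper, we consider a rigid category $\cc$ which is linear over a commutative ring $R$, together with an ideal having a generator $G$. The ideal is endowed with a perfect pairing, which is the datum needed to write down the equation of a chromatic map. Our main result (Theorem~\ref{thm-main}) is that left and right chromatic maps exist if and only if the $\End_\cc(G)$-module $\Hom_\cc(G,\un)$ becomes semisimple over the algebraic closure of each residue field of $R$. In a finite tensor category, $G$ can be chosen so that this module has dimension one, and we recover the theorem of \cite{CGPV1}, now over any field. We also describe all the chromatic maps in terms of one of them (Theorem~\ref{thm-unique}). Finally, we remove the finiteness assumption of \cite{CGPV1}: any tensor category with enough projectives over an algebraically closed field has chromatic maps, in the form of locally finite sums, and they are given by a closed formula (Theorem~\ref{thm-infinite}).

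As a consequence, over a perfect field, the axiom of \cite{CGPV2} requiring a chromatic category to have a chromatic map follows from the other axioms (Corollary~\ref{cor-perfect}). This is false over every imperfect field (Example~\ref{exa-imperfect}).

The proofs use neither Hopf monads nor integrals. We read the equation of a chromatic map as a transfer identity, of the kind found in Higman's criterion for relative projectivity \cite{Hi}, and we adapt two ideas from 2-representation theory. Lemma~\ref{lem-series} is an explicit form of the observation of Mazorchuk and Miemietz \cite{MM} that an exact functor sending simple modules to projective ones is a projective functor. The use of Perron--Frobenius eigenvectors in Lemma~\ref{lem-PF} is modeled on \cite[Theorem~2]{KMMZ}. That lemma is also close to results on the recognition of finite tensor categories from their projective objects and on abelian envelopes \cite{BEO,St,CEO}. When $R$ is an algebraically closed field and $\Hom_\cc(G,\un)$ is simple, these results suggest another route to existence, through the theorem of \cite{CGPV1}. We do not rely on them.

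Section~\ref{sect-chromatic} contains the definitions, the statements, and examples illustrating the hypotheses. The proofs are given in Section~\ref{sect-proofs}, where we also set up the two tools on which they rest: transfers and modules over an ideal.

\section{Chromatic maps}\label{sect-chromatic}

In what follows, $R$ is a commutative ring, $\kk$ is a field, and all categories are essentially small.

\subsection{Conventions on monoidal categories}
We omit associativity and unit constraints. In an $R$-linear monoidal category, both the composition and the monoidal product are $R$-bilinear. We keep the notation of \cite{CGPV1} for the left dual $\ldual{X}$ and the right dual $\rdual{X}$ of an object of a rigid category:
\begin{align*}
& \lev_X\co \ldual{X} \otimes X \to \un , && \lcoev_X \co \un \to X \otimes \ldual{X},\\
& \rev_X\co X \otimes \rdual{X} \to \un, && \rcoev_X \co \un \to \rdual{X} \otimes X.
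\end{align*}

An \emph{ideal} of a rigid $R$-linear category $\cc$ is a full subcategory $\ii$ which is closed under retracts and under the monoidal product, on either side, with objects of $\cc$. An ideal is closed under both dualities, since for instance $\rdual{X}$ is a retract of $\rdual{X}\otimes X\otimes\rdual{X}$. A \emph{generator} of $\ii$ is an object $G\in\ii$ such that the identity of each $X\in\ii$ is a finite sum of morphisms factoring through $G$.

A \emph{tensor category} over $\kk$ is a rigid $\kk$-linear abelian category with finite dimensional hom-spaces, objects of finite length, and $\End(\un)=\kk$. It is \emph{finite} if it has enough projectives and finitely many simple objects up to isomorphism. We use the following standard facts, valid over any field (see \cite[Sections 4.2, 4.3, and 6.1]{EGNO}). The unit of a tensor category is simple, the monoidal product is exact, and the projective objects form an ideal $\Proj$. Since $\Proj$ is closed under duality, projective and injective objects coincide. In particular, an indecomposable projective object is the projective cover of a simple object and the injective hull of its socle, which is simple.

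\subsection{Pairings on ideals}\label{sect-pairings}
A bilinear form $\langle\,,\rangle\co U\times V\to R$ is \emph{perfect} if $U$ and $V$ are finitely generated projective $R$-modules and the form identifies each of them with the dual of the other. Its \emph{copairing} is the element $\sum_k u_k\otimes_R v_k$ of $U\otimes_R V$ characterized by either of the identities
$$
\sum_k\langle u,v_k\rangle u_k=u \quad (u\in U), \qquad \sum_k\langle u_k,v\rangle v_k=v \quad (v\in V).
$$

Let $\ii$ be an ideal of a rigid $R$-linear category $\cc$ and let $\alpha$ be any object of $\cc$. An \emph{$\alpha$-pairing} on $\ii$ is a family of perfect bilinear forms
$$
\langle\,,\rangle_X\co\Hom_\cc(X,\un)\times\Hom_\cc(\alpha,X)\to R \qquad (X\in\ii)
$$
such that, for all $f\co X\to Y$ in $\ii$, $u\co Y\to\un$, and $v\co\alpha\to X$,
\begin{equation}\label{eq-pairing}
\langle uf,v\rangle_X=\langle u,fv\rangle_Y.
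\end{equation}
If $\sum_k u_k\otimes_R v_k$ is the copairing of $\langle\,,\rangle_X$, we put
$$
\Lambda^l_X=\sum_k u_k\otimes v_k\co X\otimes\alpha\to X
\quad\text{and}\quad
\Lambda^r_X=\sum_k v_k\otimes u_k\co \alpha\otimes X\to X.
$$

There are two basic examples. First, a non degenerate modified trace $\mt$ on an ideal of a pivotal category gives the $\un$-pairing $\langle u,v\rangle_X=\mt_X(vu)$. Then $\Lambda^l_X=\Lambda^r_X$ is the morphism $\Lambda^\mt_X$ of \cite{CGPV1,CGPV2}. The second example is essentially the construction of \cite[Section 4]{GKP}, which we restate without any pivotality assumption.

\begin{lem}\label{lem-pairing}
Let $\cc$ be a tensor category over $\kk$ with enough projectives. Let $\varepsilon\co P_0\to\un$ be a projective cover and $\eta\co\alpha\to P_0$ be the inclusion of the socle. Then $\Proj$ has a unique $\alpha$-pairing such that $\langle\varepsilon,\eta\rangle_{P_0}=1$. It satisfies $\Lambda^l_{P_0}=\varepsilon\otimes\eta$ and $\Lambda^r_{P_0}=\eta\otimes\varepsilon$, and $\Lambda^l$, $\Lambda^r$ vanish on the other indecomposable projective objects.
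\end{lem}

We prove Lemma~\ref{lem-pairing} in Section~\ref{proof-pairing}. It shows that, for a finite tensor category, $\Lambda^l$ and $\Lambda^r$ agree on $\Proj$ with the transformations of \cite[Lemma 2.1]{CGPV1}.

\subsection{Chromatic maps}\label{sect-main}
Let $\cc$ be a rigid $R$-linear category and $\ii$ be an ideal of $\cc$ with an $\alpha$-pairing. Let $Q\in\ii$ and $P,X\in\cc$. With a morphism $\chr\co\lldual{Q}\otimes P\to\alpha\otimes Q\otimes P$, we associate the endomorphism of $X\otimes P$
\begin{multline*}
T^l_Q(\chr)_X=(\id_X \otimes \lev_Q \otimes \id_P)(\Lambda^l_{X \otimes \ldual{Q}} \otimes \id_{Q \otimes P})\\
\circ(\id_{X \otimes \ldual{Q}} \otimes \chr) (\id_X \otimes \lcoev_{\ldual{Q}} \otimes \id_P).
\end{multline*}
With a morphism $\chr\co P\otimes\rrdual{Q}\to P\otimes Q\otimes\alpha$, we associate the endomorphism of $P\otimes X$
\begin{multline*}
T^r_Q(\chr)_X=(\id_P \otimes \rev_Q \otimes \id_X)(\id_{P \otimes Q} \otimes \Lambda^{r}_{\rdual{Q} \otimes X})\\
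\circ(\chr \otimes \id_{\rdual{Q} \otimes X}) (\id_P \otimes \rcoev_{\rdual{Q}} \otimes \id_X).
\end{multline*}
Let $G$ be a generator of $\ii$. A \emph{left chromatic map} based at $P$ for $G$ is a morphism $\chr$ such that $T^l_G(\chr)_X=\id_{X\otimes P}$ for all $X\in\cc$. \emph{Right chromatic maps} are defined likewise with $T^r_G$. For a finite tensor category, these are the notions of \cite{CGPV1}. Reversing the monoidal product preserves $\ii$ and its pairing, and it exchanges left and right chromatic maps.

The following criterion is our main result.

\begin{thm}\label{thm-main}
Let $\cc$ be a rigid category which is linear over a commutative ring~$R$. Let $\ii$ be an ideal of $\cc$ with an $\alpha$-pairing and a generator $G$. The following are equivalent:
\begin{enumerate}
\item[(a)] there is a left chromatic map based at $G$ for $G$;
\item[(b)] there is a right chromatic map based at $G$ for $G$;
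\item[(c)] there are left and right chromatic maps based at every object of $\ii$ for every generator of $\ii$;
\item[(d)] for every maximal ideal $\mm$ of $R$, the right $K\otimes_R\End_\cc(G)$-module $K\otimes_R\Hom_\cc(G,\un)$ is semisimple, where $K$ is an algebraic closure of $R/\mm$.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{thm-main} in Section~\ref{proof-main}.

\begin{cor}\label{cor-finite}
If the $R$-module $\Hom_\cc(G,\un)$ is generated by one element, then the conditions of Theorem~\ref{thm-main} hold. In particular, a finite tensor category over an arbitrary field has left and right chromatic maps based at every projective object for every projective generator.
\end{cor}
\begin{proof}
A module of dimension at most one is semisimple. In a finite tensor category, take for $G$ the direct sum of one copy of each indecomposable projective object. Then $\Hom_\cc(G,\un)\cong\Hom_\cc(P_0,\un)=\kk\,\varepsilon$.
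\end{proof}

Chromatic maps are unique up to twisted commutators:

\begin{thm}\label{thm-unique}
Let $\chr$ be a left chromatic map based at $P$ for $G$. Then the left chromatic maps based at $P$ for $G$ are exactly the morphisms
$$
\chr+\sum_{j=1}^n\Bigl((\id_\alpha\otimes g_j\otimes\id_P)\,d_j-d_j\,(\lldual{g_j}\otimes\id_P)\Bigr),
$$
where $n\geq0$, $g_j\in\End_\cc(G)$, and $d_j\co\lldual{G}\otimes P\to\alpha\otimes G\otimes P$. The mirror statement holds for right chromatic maps.
\end{thm}

We prove Theorem~\ref{thm-unique} in Section~\ref{proof-unique}. It is an algebraic counterpart of the fact, known from \cite{CGPT,CGPV2}, that the topological constructions do not depend on the choice of a chromatic map.

\begin{exa}
Let $R=\Z[\delta]$ with $\delta=\sqrt2$. Let $\cc$ be the additive and idempotent completion of the Temperley--Lieb category over $R$ with loop value $\delta$, taken modulo negligible morphisms. Denote by $V$ its generating object and by $\ii$ the ideal of retracts of direct sums of objects $V^{\otimes n}$ with $n\geq1$. The third Jones--Wenzl idempotent is negligible, so that, with the usual generators $e_1,e_2$,
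\begin{equation}\label{eq-JW}
\id_{V^{\otimes3}}=\delta e_1+\delta e_2-e_1e_2-e_2e_1.
\end{equation}
Hence $G=V\oplus V^{\otimes2}$ is a generator of $\ii$. The $R$-modules $\Hom_\cc(G,\un)$ and $\Hom_\cc(\un,G)$ are freely generated by the cap and the cup. Thus $\langle u,v\rangle=\delta^{-1}uv$ is a $\un$-pairing on $\ii$ and Corollary~\ref{cor-finite} applies. Chromatic maps therefore exist over $\Z[\sqrt2]$, although the simple summands of $V^{\otimes 2}$, which enter the Kirby color, are only defined after inverting $2$.
\end{exa}

\subsection{The case of tensor categories with enough projectives}\label{sect-infinite}
For any ideal $\ii$ with an $\alpha$-pairing and any $Q\in\ii$, we abbreviate
$$
Q^+=\lldual{Q} \quad\text{and}\quad Q^-=\alpha\otimes Q,
$$
and we use the same notation for morphisms. For $f\co Q^-\to Q^+$, we set
\begin{equation}\label{eq-tau}
\tau_Q(f)=\bigl\langle \lev_{\ldual{Q}}(f\otimes\id_{\ldual{Q}}),\ \id_\alpha\otimes\lcoev_Q\bigr\rangle_{Q^-\otimes\ldual{Q}}.
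\end{equation}
These linear forms are twisted traces of the kind studied in \cite{GKP,SS}. We will see in Lemma~\ref{lem-tau} that $(a,b)\mapsto\tau_Q(ab)$ is a perfect form on $\Hom_\cc(X,Q^+)\times\Hom_\cc(Q^-,X)$, and that $T^l_Q(\chr)_X=0$ when these modules vanish.

Assume now that $\kk$ is algebraically closed and that $\cc$ is a tensor category over $\kk$ with enough projectives, endowed with the pairing of Lemma~\ref{lem-pairing}. Let $(Q_i)_{i\in J}$ be representatives of the indecomposable projective objects. The set $J$ may be infinite, and then $\Proj$ has no generator. Let $\iota_i\co L_i\to Q_i^+$ be the inclusion of the socle. A \emph{left chromatic family} based at an object $P$ is a family of morphisms $\chr_i\co Q_i^+\otimes P\to Q_i^-\otimes P$ such that, for all $X\in\cc$,
$$
\sum_{i\in J}T^l_{Q_i}(\chr_i)_X=\id_{X\otimes P}.
$$
This sum is finite, because $\Hom_\cc(X,Q_i^+)=0$ unless $L_i$ is a composition factor of $X$. Right chromatic families are defined by reversing the monoidal product. If $J$ is finite, then $\bigoplus_i\chr_i$ is a left chromatic map for $\bigoplus_iQ_i$, by \eqref{eq-change} below.

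Let $\pi_i\co Q_i^-\to L_i$ be the unique morphism such that $\tau_{Q_i}(\iota_i\pi_i)=1$. If $P$ is projective, then the exact functor $-\otimes P$ takes projective values. So we can choose a retraction $r_i$ of $\iota_i\otimes\id_P$ and a section $s_i$ of $\pi_i\otimes\id_P$.

\begin{thm}\label{thm-infinite}
Let $\cc$ be a tensor category with enough projectives over an algebraically closed field. There is a left (respectively, right) chromatic family based at an object $P$ if and only if $P$ is projective. In that case, a left chromatic family is given by
$$
\chr_i=\sum_{n=0}^{\ell_i-1}\bigl(\id-\theta_{Q_i^-}\bigr)^n s_ir_i,
\qquad\text{where}\qquad
\theta_X=\sum_{j\in J}T^l_{Q_j}(s_jr_j)_X
$$
and $\ell_i$ is the Loewy length of $Q_i^-$.
\end{thm}

We prove Theorem~\ref{thm-infinite} in Section~\ref{proof-infinite}.

\begin{exa}
Theorem~\ref{thm-infinite} applies to the finite dimensional comodules over any co-Frobenius Hopf algebra, and to the finite dimensional representations of the supergroup $GL(m|n)$ in characteristic zero. If $\cc$ is semisimple and spherical, take $\varepsilon=\eta=\id_\un$ and identify $Q_i^\pm$ and $L_i$ with $Q_i$. Then $\tau$ is the categorical trace, $\pi_i=\dim(Q_i)^{-1}\id$, and $\theta=\id$. The formula gives the Kirby color $\chr_i=\dim(Q_i)\,\id_{Q_i\otimes P}$.
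\end{exa}

\begin{exa}
One cannot drop both the generator of Theorem~\ref{thm-main} and the abelianness of Theorem~\ref{thm-infinite}. Following Deligne \cite[5.8]{De}, consider the rigid symmetric $\kk$-linear category freely generated by an object $V$ and an endomorphism $x$ of $V$ subject to $x^2=0$, $\tr(\id_V)=0$, and $\tr(x)=1$. Its hom-spaces have as bases the oriented Brauer diagrams with at most one dot on each strand. Let $\cc$ be its quotient by the negligible morphisms. Then $\langle u,v\rangle=uv$ is a $\un$-pairing on $\ii=\cc$, with $\tau=\tr$. Every nonzero morphism to $\un$ is a split epimorphism, so the functor $\Hom_\cc(-,\un)$ is simple. However, take $P=\un$ and any $\chr\in\End_\cc(Q)$. By Lemma~\ref{lem-tau}(iii), the scalar $\tr\bigl(x\,T^l_Q(\chr)_V\bigr)$ is the trace of the nilpotent operator $a\mapsto\chr ax$ on $\Hom_\cc(V,Q)$, and so is zero. Since $\tr(x)=1$, no finite sum of morphisms $T^l_Q(\chr)_V$ is equal to $\id_V$.
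\end{exa}

\subsection{The case of pivotal categories}\label{sect-pivotal}
Let $\cc$ be a pivotal $\kk$-linear category with finite dimensional hom-spaces and $\End_\cc(\un)=\kk$. It is not assumed to be abelian. According to \cite{CGPV2}, $\cc$ is a \emph{chromatic category} if:
\begin{enumerate}
\item[(C1)] its ideal of projective objects is endowed with a non degenerate modified trace and has a nonzero generator $G$;
\item[(C2)] every nonzero morphism to $\un$ is an epimorphism;
\item[(C3)] there is a chromatic map $G\otimes G\to G\otimes G$.
\end{enumerate}
Once $G$ is identified with $\lldual{G}$ by the pivotal structure, (C3) asks for a morphism $\chr$ such that $T^l_G(\chr)_G=\id_{G\otimes G}$. By Lemma~\ref{lem-G} below, this is condition (a) of Theorem~\ref{thm-main}.

\begin{cor}\label{cor-perfect}
If $\kk$ is perfect, then {\rm (C1)} and {\rm (C2)} imply {\rm (C3)}.
\end{cor}
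\begin{proof}
Let $u,u'\co G\to\un$ with $u\neq0$. Since $u$ is an epimorphism and $G$ is projective, we have $u'=uf$ for some $f\in\End_\cc(G)$. So $\Hom_\cc(G,\un)$ is a simple or zero $\End_\cc(G)$-module. As $\kk$ is perfect, it remains semisimple over the algebraic closure of $\kk$. We conclude by Theorem~\ref{thm-main}.
\end{proof}

Over a perfect field, the non compact (2+1)-TQFT of \cite{CGPV2} is thus defined as soon as (C1) and (C2) hold. Likewise, the existence of a chromatic morphism can be removed from the standing hypotheses of \cite[Section 2.1]{CGHP1}.

\begin{exa}\label{exa-imperfect}
Corollary~\ref{cor-perfect} fails over every imperfect field $\kk$. Let $p$ be the characteristic of $\kk$ and $E$ be a purely inseparable extension of $\kk$ of degree $p$. In the symmetric tensor category of finite dimensional $E[\Z/p]$-modules, let $\cc$ be the subcategory whose objects are $\un$ and the free modules, and which contains all morphisms between them, except that $\End_\cc(\un)$ is reduced to $\kk$. Every composite $\un\to F\to\un$ with $F$ free is zero. Hence $\cc$ is closed under composition, and it is a pivotal $\kk$-linear category.

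Since every module embeds in a free one, the epimorphisms of $\cc$ are the surjective morphisms. So (C2) holds, the projective objects of $\cc$ are the free modules, and $G=E[\Z/p]$ is a projective generator. The free modules carry a non degenerate modified trace with values in $E$ (see \cite[Corollary 5.6]{GKP}). Composing it with a nonzero $\kk$-linear form $E\to\kk$ gives (C1). Now $\End_\cc(G)$ acts on $\Hom_\cc(G,\un)\cong E$ through its quotient $E$, and $\overline{\kk}\otimes_\kk E\cong\overline{\kk}[y]/(y^p)$ is not a semisimple module over itself. By Theorem~\ref{thm-main}, (C3) fails for every projective generator.
\end{exa}

\section{Proofs}\label{sect-proofs}

We start with Lemma~\ref{lem-pairing}. In Section~\ref{sect-transfers}, we rewrite $T^l_Q$ as a transfer, which leads to Theorem~\ref{thm-infinite} in Section~\ref{proof-infinite}. Section~\ref{sect-modules} treats modules over an ideal and contains the two main steps towards Theorem~\ref{thm-main}. The proofs of Theorems~\ref{thm-main} and~\ref{thm-unique} are completed in Sections~\ref{proof-main} and~\ref{proof-unique}. From now on, we write $T_Q$ for $T^l_Q$.

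\subsection{Proof of Lemma~\ref*{lem-pairing}}\label{proof-pairing}
Since $\Hom_\cc(P_0,\un)=\kk\,\varepsilon$, the equality $\varepsilon f=\chi(f)\varepsilon$ defines an algebra homomorphism $\chi\co\End_\cc(P_0)\to\kk$. An element of its kernel is not invertible, hence is not a monomorphism, and so vanishes on the simple socle of $P_0$. Thus $f\eta=\chi(f)\eta$ for all $f$. As $P_0$ is injective, it follows that $\Hom_\cc(\alpha,P_0)=\kk\,\eta$.

Let $X\in\Proj$, $u\co X\to\un$, and $v\co\alpha\to X$. Since $X$ is projective and injective, we can write $u=\varepsilon\tilde u$ and $v=\tilde v\eta$ with $\tilde u\co X\to P_0$ and $\tilde v\co P_0\to X$. Put $\langle u,v\rangle_X=\chi(\tilde u\tilde v)$, as is forced by \eqref{eq-pairing} and the normalization. This scalar does not depend on $\tilde u$ or $\tilde v$, because
$$
u\tilde v=\chi(\tilde u\tilde v)\,\varepsilon \quad\text{and}\quad \tilde uv=\chi(\tilde u\tilde v)\,\eta.
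$$
The resulting forms are bilinear and satisfy \eqref{eq-pairing}. In particular, they are compatible with direct sums, so it is enough to check perfectness when $X$ is indecomposable. For $X=P_0$, the two spaces are spanned by $\varepsilon$ and $\eta$, and $\langle\varepsilon,\eta\rangle_{P_0}=1$. If $X\not\cong P_0$, then $X$ is neither the projective cover of $\un$ nor the injective hull of $\alpha$, and both spaces vanish. This also gives the values of $\Lambda^l$ and $\Lambda^r$.

\subsection{Transfers}\label{sect-transfers}
A \emph{dual pair} in an $R$-linear category $\aaa$ is a triple $(D,E,\tau)$, where $D,E$ are objects and $\tau$ is a linear form on $\Hom_\aaa(D,E)$, such that
$$
\Hom_\aaa(X,E)\times\Hom_\aaa(D,X)\to R, \qquad (a,b)\mapsto\tau(ab)
$$
is perfect for all $X\in\aaa$. Denote its copairing by $\sum_ka^X_k\otimes_R b^X_k$. Given an $R$-linear endofunctor $F$ of $\aaa$, the \emph{transfer} of a morphism $c\co F(E)\to F(D)$ is the family
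$$
T(c)_X=\sum_kF(b^X_k)\,c\,F(a^X_k)\co F(X)\to F(X).
$$
For any $f\co X\to Y$, we have $\sum_ka^X_k\otimes_R fb^X_k=\sum_la^Y_lf\otimes_R b^Y_l$. Indeed, pairing the second factor with $a\co Y\to E$ gives $af$ on both sides. Hence $T(c)$ is a natural endomorphism of $F$. Moreover, any natural endomorphism $\theta$ of $F$ satisfies
\begin{equation}\label{eq-ideal}
\theta\circ T(c)=T(\theta_D\,c).
\end{equation}

In the rest of this subsection, $\ii$ is an ideal with an $\alpha$-pairing in a rigid $R$-linear category $\cc$, and $\tau_Q$ is defined by \eqref{eq-tau}.

\begin{lem}\label{lem-tau}
Let $Q,Q'\in\ii$, $P\in\cc$, and $g\co Q\to Q'$.
\begin{enumerate}
\item[(i)] The triple $(Q^-,Q^+,\tau_Q)$ is a dual pair in $\cc$.
\item[(ii)] For all $f\co Q'^-\to Q^+$, we have $\tau_{Q'}(g^+f)=\tau_Q(fg^-)$.
\item[(iii)] The map $T_Q$ is the transfer of $(Q^-,Q^+,\tau_Q)$ for the functor $F=-\otimes P$.
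\item[(iv)] For all $d\co Q'^+\otimes P\to Q^-\otimes P$, we have
$$T_Q\bigl(d\,(g^+\otimes\id_P)\bigr)=T_{Q'}\bigl((g^-\otimes\id_P)\,d\bigr).$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $X\in\cc$ and $Y=X\otimes\ldual{Q}\in\ii$. Rigidity gives isomorphisms
\begin{align*}
\Hom_\cc(X,Q^+)&\to\Hom_\cc(Y,\un), & a&\mapsto u(a)=\lev_{\ldual{Q}}(a\otimes\id_{\ldual{Q}}),\\
\Hom_\cc(Q^-,X)&\to\Hom_\cc(\alpha,Y), & b&\mapsto v(b)=(b\otimes\id_{\ldual{Q}})(\id_\alpha\otimes\lcoev_Q).
\end{align*}
By \eqref{eq-pairing}, we have $\langle u(a),v(b)\rangle_Y=\tau_Q(ab)$. This proves (i).

Under these isomorphisms, the copairing $\sum_ku_k\otimes_Rv_k$ of $\langle\,,\rangle_Y$ corresponds to $\sum_ka_k\otimes_Rb_k$, where
$$
a_k=(u_k\otimes\id_{Q^+})(\id_X\otimes\lcoev_{\ldual{Q}}) \quad\text{and}\quad b_k=(\id_X\otimes\lev_Q)(v_k\otimes\id_Q).
$$
Since $(\Lambda^l_Y\otimes\id_{Q\otimes P})(\id_Y\otimes\chr)=\sum_k(v_k\otimes\id_{Q\otimes P})\,\chr\,(u_k\otimes\id_{Q^+\otimes P})$, we obtain $T_Q(\chr)_X=\sum_k(b_k\otimes\id_P)\,\chr\,(a_k\otimes\id_P)$. This is (iii).

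Assertion (ii) follows from \eqref{eq-pairing} and from the identities
$$
\lev_{\ldual{Q'}}(g^+\otimes\id)=\lev_{\ldual{Q}}(\id\otimes\ldual{g})
\quad\text{and}\quad
(\id\otimes\ldual{g})\lcoev_{Q'}=(g\otimes\id)\lcoev_Q.
$$

Finally, let $\sum_la'_l\otimes_Rb'_l$ be the copairing at $X$ for $Q'$. By (ii), any $a\co X\to Q^+$ satisfies
$$
\sum_l\tau_Q(ab'_lg^-)\,a'_l=\sum_l\tau_{Q'}(g^+ab'_l)\,a'_l=g^+a=\sum_k\tau_Q(ab_k)\,g^+a_k.
$$
Thus $\sum_la'_l\otimes_Rb'_lg^-=\sum_kg^+a_k\otimes_Rb_k$, and (iv) follows from (iii).
\end{proof}

If $\id_Q=\sum_jg_jf_j$ with $f_j\co Q\to G$ and $g_j\co G\to Q$ in $\ii$, then Lemma~\ref{lem-tau}(iv) gives
\begin{equation}\label{eq-change}
T_Q(\chr)=T_G\Bigl(\sum_j(f_j^-\otimes\id_P)\,\chr\,(g_j^+\otimes\id_P)\Bigr).
\end{equation}

\begin{lem}\label{lem-G}
Let $G$ be a generator of $\ii$, let $P\in\ii$, and let $\theta$ be a natural endomorphism of the functor $-\otimes P\co\cc\to\cc$. If $\theta_G=\id$, then $\theta=\id$.
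\end{lem}
\begin{proof}
By naturality and the definition of a generator, $\theta_X=\id$ for all $X\in\ii$. For an arbitrary $X\in\cc$, the source of $q=\id_X\otimes\rev_P\co X\otimes P\otimes\rdual{P}\to X$ lies in $\ii$. Hence $\theta_X(q\otimes\id_P)=q\otimes\id_P$. Since $q\otimes\id_P$ has the section $\id_{X\otimes P}\otimes\rcoev_P$, we get $\theta_X=\id$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm-infinite}}\label{proof-infinite}
The construction does not need a monoidal structure. We state it in a form that will also serve for Theorem~\ref{thm-main}.

Let $\kk$ be algebraically closed and let $\aaa$ be a $\kk$-linear abelian category with finite dimensional hom-spaces and objects of finite length. Let $(L_i)_{i\in J}$ be representatives of its simple objects. Assume given injective hulls $\iota_i\co L_i\to E_i$ and dual pairs $(D_i,E_i,\tau_i)$. Let $F$ be an exact $\kk$-linear endofunctor of $\aaa$ with projective values, and denote by $T_i$ the associated transfers.

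Since $\Hom_\aaa(L_i,E_i)=\kk\,\iota_i$, there is a unique $\pi_i\co D_i\to L_i$ such that $\tau_i(\iota_i\pi_i)=1$. It is nonzero, and so is an epimorphism. The functor $F$ sends every short exact sequence to a split one. Choose a retraction $r_i$ of $F(\iota_i)$ and a section $s_i$ of $F(\pi_i)$, and put
$$
\theta=\sum_{i\in J}T_i(s_ir_i).
$$
On a given object $X$, only the indices $i$ such that $L_i$ is a composition factor of $X$ contribute to this sum.

\begin{lem}\label{lem-series}
Let $\ell_i$ be the Loewy length of $D_i$ and set $c_i=\sum_{n=0}^{\ell_i-1}(\id-\theta_{D_i})^ns_ir_i$. Then $\sum_{i\in J}T_i(c_i)=\id_F$.
\end{lem}
\begin{proof}
At the object $L_i$, the copairing of the $j$-th dual pair is $\iota_i\otimes_\kk\pi_i$ if $j=i$ and is zero otherwise. Therefore
$$
\theta_{L_i}=F(\pi_i)\,s_ir_i\,F(\iota_i)=\id.
$$
So the natural endomorphism $N=\id_F-\theta$ vanishes on semisimple objects. Let $j\co X'\to X$ be a monomorphism with semisimple cokernel. By naturality of $N$ and exactness of $F$, we have $N_X=F(j)z$ for some $z\co F(X)\to F(X')$. Hence $N_X^{m+1}=F(j)N_{X'}^mz$ for all $m\geq0$. By induction, $N_X^\ell=0$ whenever $X$ has Loewy length at most $\ell$. Thus $\theta$ is invertible, with natural inverse $\sum_{n\geq0}N^n$, and $c_i=\theta_{D_i}^{-1}s_ir_i$. By \eqref{eq-ideal}, we conclude that $\sum_iT_i(c_i)=\theta^{-1}\theta=\id_F$.
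\end{proof}

We now prove Theorem~\ref{thm-infinite}. By reversing the monoidal product, it suffices to treat left chromatic families. The category $\cc$ has enough injectives, by duality, and the double dual is an autoequivalence. So the objects $Q_i^+$ represent the injective hulls of the simple objects. If $P$ is projective, apply Lemma~\ref{lem-series} to $\aaa=\cc$, to $F=-\otimes P$, and to the dual pairs $(Q_i^-,Q_i^+,\tau_{Q_i})$. By Lemma~\ref{lem-tau}(iii), this gives the announced chromatic family. Conversely, for $X=\un$, the equation of a chromatic family writes $\id_P$ as a finite sum of morphisms factoring through the projective objects $Q_i^+\otimes P$. Hence $P$ is projective.

\subsection{Modules over an ideal}\label{sect-modules}
In this subsection, $R=\kk$ is an algebraically closed field and $\cc$ is a rigid $\kk$-linear category which is additive and idempotent complete. We fix an ideal $\ii$ which is closed under finite direct sums and has an $\alpha$-pairing and a generator. For $X,Y\in\ii$, the map
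$$
\Hom_\cc(X,Y)\to\Hom_\cc(X\otimes\rdual{Y},\un), \qquad f\mapsto\hat f=\rev_Y(f\otimes\id_{\rdual{Y}})=\rev_X(\id_X\otimes\rdual{f})
$$
is an isomorphism. So $\ii$ has finite dimensional hom-spaces. It is then a Krull--Schmidt category, with finitely many indecomposable objects $Q_1,\dots,Q_n$ up to isomorphism.

Let $\aaa$ be the category of $\kk$-linear contravariant functors from $\ii$ to finite dimensional vector spaces. Evaluation at any generator $G$ is an equivalence between $\aaa$ and the category of finite dimensional right $\End_\cc(G)$-modules. Each $X\in\cc$ defines an object $h_X=\Hom_\cc(-,X)$ of $\aaa$, and $h$ identifies $\ii$ with the category of projective objects of $\aaa$. The formula
$$
M\lhd Y=M(-\otimes\rdual{Y}) \qquad (M\in\aaa,\ Y\in\cc)
$$
makes $\aaa$ a right $\cc$-module category. The functor $-\lhd Y$ is exact and has the left adjoint $-\lhd\rdual{Y}$. There are isomorphisms $h_{X\otimes Y}\cong h_X\lhd Y$ which are natural in~$X$. For $X=\un$, the isomorphism $h_Y\cong h_\un\lhd Y$ is $f\mapsto\hat f$.

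Let $Q\in\ii$. The form $\tau_Q$ induces a map $\Hom_\aaa(M,h_{Q^+})\to\Hom_\aaa(h_{Q^-},M)^*$ which is natural in $M$. It is bijective for projective $M$ by Lemma~\ref{lem-tau}(i). Since both sides send cokernels to kernels, it is bijective for all $M$. Thus
\begin{equation}\label{eq-dual-pair}
(h_{Q^-},h_{Q^+},\tau_Q) \text{ is a dual pair in } \aaa,
\end{equation}
and in particular $h_{Q^+}$ is injective. Every object of $\ii$ is isomorphic to some $Q^+$, and $\aaa$ has $n$ simple objects up to isomorphism. Hence the $h_{Q_i}$ represent the injective hulls of the simple objects, and so do the $h_{Q_i^+}$. Let $\sigma$ be the permutation of $\{1,\dots,n\}$ such that $h_{Q_{\sigma(i)}}$ is the projective cover of the socle of $h_{Q_i}$. For all $X\in\ii$,
\begin{equation}\label{eq-Nakayama}
\dim\Hom_\cc(X,Q_i)=\dim\Hom_\cc(Q_{\sigma(i)},X),
\end{equation}
because both sides are the multiplicity of this socle as a composition factor of $h_X$.

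\begin{lem}\label{lem-PF}
If $h_\un$ is semisimple, then $M\lhd P$ is projective for all $M\in\aaa$ and $P\in\ii$.
\end{lem}
\begin{proof}
We use the generator $G=Q_1\oplus\dots\oplus Q_n$, which satisfies $\rdual{G}\cong G$. We first show that
\begin{equation}\label{eq-summand}
\Hom_\aaa(M,h_{Q_i})\neq0 \quad\Longrightarrow\quad h_{Q_i} \text{ is a direct summand of } M\lhd G.
\end{equation}
Write $Q=Q_i$. A nonzero morphism $\varphi\co M\to h_Q\cong h_\un\lhd Q$ corresponds by adjunction to a morphism $\psi\co M\lhd\rdual{Q}\to h_\un$, and $\varphi$ factors through $\psi\lhd Q$. The image of $\psi$ is a direct summand of $h_\un$. So the image of $\psi\lhd Q$ is a nonzero direct summand of the indecomposable projective object $h_Q$, and $\psi\lhd Q$ is a split epimorphism. Thus $h_Q$ is a summand of $M\lhd(\rdual{Q}\otimes Q)$. As $\rdual{Q}\otimes Q$ is a summand of a sum of copies of $G$, the Krull--Schmidt theorem gives \eqref{eq-summand}. Since every object of $\aaa$ embeds in a sum of objects $h_{Q_i}$, it follows that
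\begin{equation}\label{eq-proj-summand}
M\neq0 \quad\Longrightarrow\quad M\lhd G \text{ has a nonzero projective summand.}
\end{equation}

Write $i\sim j$ if $Q_j$ is a summand of $Q_i\otimes G$. This relation is reflexive by \eqref{eq-summand}, and it is transitive because $G\otimes G\in\ii$. It is also symmetric. Indeed, if $i\sim j$, then $\Hom_\cc(Q_j\otimes\rdual{G},Q_i)\neq0$. By \eqref{eq-summand}, $Q_i$ is a summand of $Q_j\otimes\rdual{G}\otimes G$, and hence of $Q_j\otimes G$. The matrix of multiplicities of the $Q_j$ in the $Q_i\otimes G$ is therefore block diagonal, with one block for each equivalence class, and all entries of the blocks are positive. By the Perron--Frobenius theorem, each class $\Gamma$ carries positive real numbers $\lambda_\Gamma$ and $(w_i)_{i\in\Gamma}$ such that, in the real split Grothendieck group of $\ii$,
\begin{equation}\label{eq-PF}
\sum_{i\in\Gamma}w_i\,[Q_i\otimes G]=\lambda_\Gamma\sum_{i\in\Gamma}w_i\,[Q_i].
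\end{equation}

Let $W$ be the real split Grothendieck group of $\aaa$, with its basis of indecomposable objects. Define an endomorphism $\Phi$ of $W$ and linear forms $d_\Gamma$ on $W$ by
$$
\Phi[M]=[M\lhd G] \quad\text{and}\quad d_\Gamma[M]=\sum_{i\in\Gamma}w_i\dim M(Q_i).
$$
The forms $d_\Gamma$ are nonnegative on the basis, and their sum is positive on the basis. From \eqref{eq-PF} and $\rdual{G}\cong G$, we get $d_\Gamma\Phi=\lambda_\Gamma d_\Gamma$.

Fix $M\in\aaa$ and a class $\Gamma$, and put $x=\sum_{i\in\Gamma}w_i\,[M\lhd Q_i]$. By \eqref{eq-PF}, we have $\Phi x=\lambda_\Gamma x$. Write $x=y+z$, where $y$ is supported on the projective basis elements and $z$ on the other ones. Both have nonnegative coefficients. Since $\Phi$ preserves the span of the projective objects, the element
$$
p=\Phi z-\lambda_\Gamma z=\lambda_\Gamma y-\Phi y
$$
lies in this span. So $p$ is the projective part of $\Phi z$. It has nonnegative coefficients, and by \eqref{eq-proj-summand} it is nonzero if $z$ is nonzero. For any class $\Delta$,
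$$
d_\Delta(p)=(\lambda_\Delta-\lambda_\Gamma)\,d_\Delta(z), \qquad (\lambda_\Delta-\lambda_\Gamma)\,d_\Delta(x)=0, \qquad 0\leq d_\Delta(z)\leq d_\Delta(x).
$$
These relations force $d_\Delta(p)=0$. Hence $p=0$ and $z=0$. In other words, $M\lhd Q_i$ is projective for all $i\in\Gamma$. The lemma follows since $\Gamma$ is arbitrary.
\end{proof}

\begin{lem}\label{lem-converse}
If $M\lhd P$ is projective for all $M\in\aaa$ and $P\in\ii$, then $h_\un$ is semisimple.
\end{lem}
\begin{proof}
Let $U$ be a subfunctor of $h_\un$. We show that it is a direct summand. For $Y\in\ii$, the object $U\lhd Y$ is identified with the subfunctor $U_Y$ of $h_Y$ given by
$$
U_Y(X)=\{f\co X\to Y \mid \hat f\in U(X\otimes\rdual{Y})\}.
$$
The quotient $h_Y/U_Y\cong(h_\un/U)\lhd Y$ is projective, so $U_Y$ is a summand of $h_Y$. Call $Y$ \emph{full} if $(h_\un/U)\lhd Y=0$. A full object $Y$ satisfies $\rev_Y\in U(Y\otimes\rdual{Y})$, and all summands of $Y\otimes Z$, with $Z\in\cc$, are again full. Let $S$ be the set of indices $i$ such that $Q_i$ is full. For $j\notin S$, we have $U_{Q_j}=0$ because $h_{Q_j}$ is indecomposable.

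Let $i\in S$ and $j\notin S$. For any $f\co Q_i\to Q_j$, the morphism $\hat f=\rev_{Q_i}(\id\otimes\rdual{f})$ lies in $U$, so that $f\in U_{Q_j}(Q_i)=0$. Thus $\Hom_\cc(Q_i,Q_j)=0$. By \eqref{eq-Nakayama}, we have $\Hom_\cc(Q_{\sigma(m)},Q_m)\neq0$ for all $m$. Hence $\sigma^{-1}(S)\subset S$, and so $\sigma(S)=S$. Applying \eqref{eq-Nakayama} again, we obtain
\begin{equation}\label{eq-blocks}
\Hom_\cc(Q_i,Q_j)=0=\Hom_\cc(Q_j,Q_i) \quad\text{for all } i\in S \text{ and } j\notin S.
\end{equation}
Consequently $h_\un=H\oplus H'$, where $H$ vanishes on the $Q_j$ with $j\notin S$ and $H'$ vanishes on the $Q_i$ with $i\in S$. We claim that $U=H$.

If $i\in S$, then every $u\co Q_i\to\un$ lies in $U$, since $u=\rev_{Q_i}(\id\otimes\rdual{u})$. Now let $j\notin S$ and $u\in U(Q_j)$. For $1\leq m\leq n$, consider $f_m=u\otimes\id_{Q_m}\co Q_j\otimes Q_m\to Q_m$. The morphism $\hat f_m=u\,(\id_{Q_j}\otimes\rev_{Q_m})$ lies in $U$, so $f_m=0$ if $m\notin S$. If $m\in S$, then $Q_m\otimes\ldual{Q_m}$ is full, and \eqref{eq-blocks} gives
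$$
f_m\in\Hom_\cc(Q_j\otimes Q_m,Q_m)\cong\Hom_\cc(Q_j,Q_m\otimes\ldual{Q_m})=0.
$$
Therefore $u\otimes\id_Y=0$ for all $Y\in\ii$. In particular, $\ldual{u}=(u\otimes\id_{\ldual{Q_j}})\lcoev_{Q_j}=0$, and so $u=0$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm-main}}\label{proof-main}
Let $\mm$ be a maximal ideal of $R$ and $K$ be an algebraic closure of $R/\mm$. Let $\cc_K$ be the rigid $K$-linear category obtained from $\cc$ by applying $K\otimes_R-$ to the hom-sets and then taking the additive and idempotent completion. The retracts of finite direct sums of objects of $\ii$ form an ideal $\ii_K$ of $\cc_K$, and every generator of $\ii$ is a generator of $\ii_K$. Perfect forms remain perfect after extension of scalars, and natural isomorphisms of linear functors extend to the completion. Hence the $\alpha$-pairing, viewed as a natural isomorphism $\Hom(-,\un)\cong\Hom(\alpha,-)^*$, induces an $\alpha$-pairing on $\ii_K$. The copairings, and so the maps $T_Q$, are compatible with the functor $\cc\to\cc_K$.

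We can thus apply Section~\ref{sect-modules} to $\ii_K$. Denote by $\aaa_K$ the resulting abelian category. Condition (d) says that $h_\un$ is semisimple in $\aaa_K$ for every $\mm$. In particular, (d) does not depend on the generator. It is also unchanged when the monoidal product is reversed. Since (c) implies (a) and (b), it remains to prove that (a) implies (d), and that (d) gives a left chromatic map based at any $P\in\ii$ for $G$.

Assume (a), and let $\chr$ be a left chromatic map based at $G$ for $G$. Consider the endofunctor $F=-\lhd G$ of $\aaa_K$. The map $\chr$ induces a morphism $F(h_{G^+})\to F(h_{G^-})$. Let $\theta$ be its transfer for the dual pair \eqref{eq-dual-pair}. By Lemma~\ref{lem-tau}(iii), $\theta$ is the identity at $h_G$. Every $M\in\aaa_K$ is a quotient of a sum of copies of $h_G$ and $F$ is exact, so $\theta=\id_F$. By the definition of a transfer, $M\lhd G$ is then a retract of a sum of copies of the projective object $F(h_{G^+})\cong h_{G^+\otimes G}$. As $G$ is a generator, $M\lhd P$ is projective for all $P\in\ii_K$. Lemma~\ref{lem-converse} now gives (d).

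Assume (d), and let $P\in\ii$. We first work over $K$, for a fixed $\mm$. By Lemma~\ref{lem-PF}, the exact endofunctor $F=-\lhd P$ of $\aaa_K$ has projective values. Apply Lemma~\ref{lem-series} to $F$ and to the dual pairs \eqref{eq-dual-pair} attached to the indecomposable objects $Q_1,\dots,Q_n$ of $\ii_K$. Since $F(h_X)\cong h_{X\otimes P}$ naturally in $X$ and $h$ is fully faithful on $\ii_K$, we obtain morphisms $\chr_i\co Q_i^+\otimes P\to Q_i^-\otimes P$ in $\cc_K$ such that $\sum_iT_{Q_i}(\chr_i)_G=\id_{G\otimes P}$. By \eqref{eq-change}, there is then a morphism $\chr_K\co G^+\otimes P\to G^-\otimes P$ in $\cc_K$ such that
\begin{equation}\label{eq-over-K}
T_G(\chr_K)_G=\id_{G\otimes P}.
\end{equation}

We now descend to $R$. The algebra $B=\End_\cc(G\otimes P)$ is a finitely generated $R$-module, being isomorphic to $\Hom_\cc(Y,\un)$ with $Y=(G\otimes P)\otimes\rdual{(G\otimes P)}\in\ii$. Let $B_0\subset B$ be the image of the $R$-linear map
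$$
t\co\Hom_\cc(G^+\otimes P,G^-\otimes P)\to B, \qquad \chr\mapsto T_G(\chr)_G.
$$
By \eqref{eq-ideal}, the submodule $B_0$ is closed under multiplication. Consider the ideal $\mathfrak a=\{\rho\in R\mid\rho\,1_B\in B_0\}$ of $R$, and let $\mm$ be any maximal ideal. By \eqref{eq-over-K}, the unit lies in the image of $K\otimes_Rt$. As $K$ is a field extension of $R/\mm$, the unit already lies in the image of $(R/\mm)\otimes_Rt$. So there is an element $x\in\mm B$ with $x\in1_B+B_0$. The Cayley--Hamilton theorem, applied to multiplication by $x$ on $B$, provides a relation
$$
x^m+\rho_1x^{m-1}+\dots+\rho_m1_B=0 \quad\text{with}\quad \rho_1,\dots,\rho_m\in\mm.
$$
All powers of $x$ lie in $1_B+B_0$. Hence $1+\rho_1+\dots+\rho_m\in\mathfrak a$, and $\mathfrak a\not\subset\mm$. Since $\mm$ is arbitrary, $\mathfrak a=R$. Thus there is a morphism $\chr$ in $\cc$ such that $T_G(\chr)_G=\id_{G\otimes P}$. By Lemma~\ref{lem-G}, it is a left chromatic map based at $P$ for $G$.

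\subsection{Proof of Theorem~\ref*{thm-unique}}\label{proof-unique}
Denote by $\equiv$ the congruence modulo sums of morphisms $(g^-\otimes\id_P)d-d(g^+\otimes\id_P)$. By Lemma~\ref{lem-tau}(iv), congruent morphisms have the same transfer. So every morphism congruent to $\chr$ is a left chromatic map.

For the converse, note that $g\mapsto g^+$ is a bijection $\End_\cc(G)\to\End_\cc(G^+)$. The copairing of $(G^-,G^+,\tau_G)$ at $X=G^+$ can thus be written as $\sum_kg_k^+\otimes_Rf_k$, with $g_k\in\End_\cc(G)$ and $f_k\co G^-\to G^+$. By Lemma~\ref{lem-tau}(ii), every $f\co G^-\to G^+$ satisfies
$$
f=\sum_k\tau_G(g_k^+f)\,f_k=\sum_k\tau_G(fg_k^-)\,f_k.
$$
Hence $\sum_kf_k\otimes_Rg_k^-$ is the copairing at $X=G^-$. If $\chr'$ is another left chromatic map based at $P$ for $G$, then
\begin{align*}
\chr'=T_G(\chr)_{G^-}\,\chr'&=\sum_k(g_k^-\otimes\id_P)\,\chr\,(f_k\otimes\id_P)\,\chr'\\
&\equiv\sum_k\chr\,(f_k\otimes\id_P)\,\chr'\,(g_k^+\otimes\id_P)=\chr\;T_G(\chr')_{G^+}=\chr.
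\end{align*}
The statement for right chromatic maps follows by reversing the monoidal product.

\end{document}
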